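\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Learning partial correlation graphs under strong dependence]
{Learning (trans)elliptical partial correlation graphs under strong dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately a positive partial correlation graph on $d$ variables can be learned from $n$ elliptical or transelliptical observations. No sparsity, moment or eigenvalue condition is imposed. Let $\eps^2=\log(d)/n$ and let $s$ be the smallest standardized residual scale. For transelliptical data the minimax entrywise rate is $\min\{1,\eps/s,(\eps^2/s)^{2/5}\}$, and it is attained by convex programs applied to Kendall's tau matrix. For elliptical data the rate is $\eps$, whatever the generator and however strong the dependence. These rates hold at all vertices where the inverse correlation matrix is within a constant of diagonal dominance. When partial correlations are nonnegative this is automatic for all but an arbitrarily small fraction of the vertices, and we show that exceptions cannot be avoided. As a consequence we obtain the exact order of the sample size needed to recover a positive graph of bounded degree.
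\end{abstract}

\maketitle

\section{Introduction}

Elliptical and transelliptical models are the usual substitutes for Gaussian graphical models when data are heavy-tailed or skewed. Rossell and Zwiernik \cite{RZ} explained what a missing edge means in these models. They also proved that total positivity is incompatible with a missing edge unless the copula is Gaussian. Following \cite{ARU}, they proposed to require only that partial correlations be nonnegative, and they found that this constraint regularizes stock market data better than the graphical LASSO.

This raises the question of how well such graphs can be learned. The difficulty is that positive dependence is often strong dependence. Common factors produce dense graphs and large eigenvalues, and near-duplicate variables produce small ones. Existing guarantees outside the Gaussian family deteriorate in these situations. We find the optimal rates, and they turn out to be different for the two families.

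\begin{defn}
A random vector $X\in\R^d$ is \emph{elliptical} if $X=\mu+\xi\Sigma^{1/2}U$, where $U$ is uniform on the unit sphere and $\xi>0$ is independent of $U$. The law of $\xi$ is called the generator. A vector $Y$ is \emph{transelliptical} if $X=(f_1(Y_1),\dots,f_d(Y_d))$ is elliptical for some strictly increasing $f_1,\dots,f_d$.
\end{defn}

We assume that $d\ge4$ and that $\Sigma$ is positive definite. The centre, the generator and the $f_i$ are unknown and arbitrary. Let $\sigma_i^2=\Sigma_{ii}$, let $R_{ij}=\Sigma_{ij}/(\sigma_i\sigma_j)$ be the correlation matrix, and let $K=R^{-1}$. We write
\[
\rho_{ij}=-\frac{K_{ij}}{\sqrt{K_{ii}K_{jj}}}
\]
for the \emph{partial} correlations. The graph has an edge $ij$ when $\rho_{ij}\neq0$. The distribution is \emph{positive} if $\rho_{ij}\ge0$ for all $i\neq j$, that is, if $K$ is an M-matrix.

\begin{defn}
The \emph{residual scale} and the \emph{imbalance} of vertex $i$ are
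\[
s_i=K_{ii}^{-1/2}\in(0,1],\qquad D_i=1+\sum_{k\neq i}|K_{ik}|-K_{ii}.
\]
\end{defn}

Strong dependence means small $s_i$. The $\ell_1$ norm of row $i$ of $K$ is at least $s_i^{-2}$, but in $D_i$ the diagonal is subtracted. We will see that $D_i\geq0$ always, and that the average of the $D_i$ is less than one for \emph{every} positive distribution. Put
\[
\eps=\sqrt{\frac{\log d}{n}},\qquad
r(\eps,s)=\min\Big\{1,\ \frac{\eps}{s},\ \Big(\frac{\eps^2}{s}\Big)^{2/5}\Big\}.
\]
The letters $C,c,d_0$ denote universal positive constants, and $x\lesssim y$ means $x\le Cy$.

\begin{thm}\label{th:upper}
In each of the two families there is an estimator based on $n$ independent observations such that, with probability at least $1-1/d$, the following holds for all $i\ne j$.
\begin{enumerate}
\item[(i)] For elliptical data, $|\hat\rho_{ij}-\rho_{ij}|\le C\{(1+D_i)^2+(1+D_j)^2\}\,\eps$.
\item[(ii)] For transelliptical data, $|\hat\rho_{ij}-\rho_{ij}|\le C(1+D_i)^2(1+D_j)^2\,r(\eps,\min\{s_i,s_j\})$.
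\end{enumerate}
Each estimator requires one semidefinite feasibility problem and at most $nd$ convex quadratic programs, and involves no unknown parameter. The second depends on the data only through Kendall's tau matrix.
\end{thm}

Both rates are optimal, even over a very small class. Let $\cP(s)$ be the set of correlation matrices for which $K$ is an M-matrix, all degrees are at most three, and all $s_i\ge s$. On this class $D_i\le3/2$.

\begin{thm}\label{th:lower}
Let $d\ge d_0$ and $0<s\le1/2$. For every estimator there is a transelliptical distribution with $R\in\cP(s)$ under which
\[
\PP\Big(\max_{i\neq j}|\hat\rho_{ij}-\rho_{ij}|\ge c\,r(\eps,s)\Big)\ge\tfrac12 .
\]
The same holds within the Gaussian family with $\min\{1,\eps\}$ in place of $r(\eps,s)$.
\end{thm}

Theorem~\ref{th:upper} gives a precise sense in which positivity regularizes.
\begin{quote}
In every positive elliptical distribution, all partial correlations among some $99\%$ of the variables are estimated to within $C\sqrt{\log(d)/n}$. Nothing else is assumed.
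\end{quote}
For positive graphs of bounded degree, with edges of strength at least $\kappa$ and all $s_i\geq s$, the sample size that is necessary and sufficient for exact recovery is of order
\begin{equation}\label{eq:sizes}
\frac{\log d}{\kappa^2}\quad\text{(elliptical)},\qquad\qquad
\frac{\log d}{\kappa^2\,s\,(s+\sqrt\kappa)}\quad\text{(transelliptical)}.
\end{equation}
Thus unknown tails cost only a constant factor, while unknown tails together with unknown margins cost the factor $1/\{s(s+\sqrt\kappa)\}$.

The closest work on ill-conditioned graphs is by Kelner, Koehler, Meka and Moitra \cite{KKMM}. They recover sparse positive Gaussian graphs of degree $q$ in polynomial time from order $q\kappa^{-2}\log(1/\kappa)\log d$ observations. They also observed that, after conditioning on one well-chosen variable, the remaining regression has small $\ell_1$ norm on the scale of the noise. Our weighted penalty builds on that idea. Wang, Roy and Uhler \cite{WRU} recover sparse, well-conditioned positive Gaussian graphs without tuning. Without sparsity, Soloff, Guntuboyina and Jordan \cite{SGJ} bound the average Stein loss of the Gaussian M-matrix estimator by $C\eps/(1-\max_{i\ne j}R_{ij})$. As a by-product we obtain the bound $C\eps$ for the correlation matrix of every positive elliptical distribution.

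For transelliptical data the standard method \cite{LHZ} inserts Kendall's tau into the CLIME estimator \cite{CLL}. Its entrywise error bound for $K$ is of order $\|K\|_1^2\eps$, where $\|K\|_1$ is the largest $\ell_1$ norm of a row. When all $s_i$ are of order $s$, this gives at best $\eps/s^2$ for partial correlations. Barber and Kolar \cite{BK} obtain root-$n$ inference under sparsity and a bounded condition number. Estimation from Gaussian signs, which enters our lower bound, is studied in \cite{DMR,Tav}. We are not aware of an earlier sharp rate for transelliptical graphs under strong dependence.

Section~\ref{sec:ell} collects facts on angles and their estimation. Section~\ref{sec:est} proves Theorem~\ref{th:upper}. Section~\ref{sec:pos} treats positive distributions and proves Theorem~\ref{th:lower} and \eqref{eq:sizes}. Section~\ref{sec:ex} gives examples.

\section{Elliptical distributions}\label{sec:ell}

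\subsection{Directions and angles}

Equip $\R^d$ with the inner product $\ip xy=x^TRy$ and the corresponding norm $\|x\|$ and angle $\theta(x,y)\in[0,\pi]$. The set $\cA=\{\pm e_1,\dots,\pm e_d\}$ consists of unit vectors. For $Z\sim N(0,R)$ put $S_x=\sign(x^TZ)$. Sheppard's formula states that
\begin{equation}\label{eq:shep}
\theta(x,y)=\pi\,\PP(S_x\ne S_y)=\tfrac\pi2\,\E(1-S_xS_y).
\end{equation}

Let $W=X-X'$ be the difference of two independent copies of $X$. The vector $\Sigma^{-1/2}W$ is rotation invariant and almost surely nonzero, so its direction is uniform. Hence
\begin{equation}\label{eq:dir}
(W_1/\sigma_1,\dots,W_d/\sigma_d)\ \text{ and }\ Z\ \text{ have the same distribution of direction.}
\end{equation}
In the transelliptical case $\sign(Y_i-Y_i')=\sign(W_i)$, so these signs are jointly distributed as those of $Z$. This is the familiar relation between $R$ and Kendall's tau \cite{LMS}. We also need a bound on the probability of two simultaneous sign changes.

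\begin{lem}\label{lem:strips}
Let $u,u',v,v'$ be unit vectors with $g=\theta(u,v)\le\pi/2$, and let $a\ge\theta(u,u')$ and $b\ge\theta(v,v')$ be positive. Then
\[
\PP(S_u\ne S_{u'},\ S_v\ne S_{v'})\lesssim\frac{ab}{a+b+g}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:shep} the probability is at most $\min\{a,b\}=ab/\max\{a,b\}$. It remains to bound it by $2ab/g$ when $g>0$. Embed the four vectors isometrically in $\R^4$. Their signs are distributed as the signs of their inner products with a uniform point $U$ of the unit sphere. If $S_u\neq S_{u'}$ then $|u\cdot U|\le|(u-u')\cdot U|\le a$. Similarly, $S_v\neq S_{v'}$ gives $|v\cdot U|\le b$. The projection of $U$ on the plane of $u,v$ is uniform on the unit disc, and the two inequalities confine it to a parallelogram of area $4ab/\sin g\le2\pi ab/g$.
\end{proof}

\subsection{Estimating angles}

Theorem~\ref{th:upper} is trivial unless $\eps\le c$, and we assume this throughout its proof. We use Bernstein's inequality in the following form. Consider an average of at least $\lfloor n/4\rfloor$ independent copies of a variable, or a U-statistic of order two based on $n$ observations. If the variable or kernel is bounded by $2\pi$ and has second moment at most $\nu$, then with probability at least $1-d^{-10}$ the deviation from the mean is at most
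\begin{equation}\label{eq:bern}
C(\eps\sqrt\nu+\eps^2).
\end{equation}
For U-statistics this follows from the representation in \cite[Section~5]{Hoe}.

In both families we define $\hat\theta(e_i,e_k)$ for $i<k$. We extend it symmetrically to $\cA\times\cA$ by $\hat\theta(u,u)=0$ and $\hat\theta(-u,v)=\pi-\hat\theta(u,v)$.

For \emph{transelliptical} data, $\hat\theta(e_i,e_k)$ is $\pi$ times the fraction of pairs of observations that are discordant in coordinates $i$ and $k$.

\begin{lem}\label{lem:kendall}
Let $x=\hat\theta-\theta$. For $u,u',v,v'\in\cA$ put
\begin{equation}\label{eq:abgh}
\begin{gathered}
a=\theta(u,u')+\eps^2,\qquad b=\theta(v,v')+\eps^2,\\
g=\min\{\theta(u,v),\pi-\theta(u,v)\},\qquad h=a+b+g.
\end{gathered}
\end{equation}
With probability at least $1-1/d$, for all such quadruples,
\begin{gather*}
|x(u,v)|\lesssim\eps\sqrt{g+\eps^2},\qquad |x(u,v)-x(u',v)|\lesssim\eps\sqrt a,\\
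|x(u,v)-x(u',v)-x(u,v')+x(u',v')|\lesssim\eps\sqrt{ab/h}+\eps^2 .
\end{gather*}
\end{lem}

\begin{proof}
Replacing $(v,v')$ by $(-v,-v')$ only changes the signs of the three quantities, so assume $g=\theta(u,v)$. Up to the factor $-\pi/2$ they are centred U-statistics whose kernels are distributed as
\[
S_uS_v-1,\qquad (S_u-S_{u'})S_v,\qquad (S_u-S_{u'})(S_v-S_{v'}).
\]
By \eqref{eq:shep} and Lemma~\ref{lem:strips} their second moments are at most $Cg$, $Ca$ and $Cab/h$. Apply \eqref{eq:bern}, note that $\eps^2\le a$, and take a union bound over at most $3(2d)^4$ statistics.
\end{proof}

For \emph{elliptical} data, form differences $W$ of disjoint pairs of observations and divide them into two samples of size $\lfloor n/4\rfloor$. Let $\tau_{ik}=\sigma_k/\sigma_i$ and $\theta=\theta(e_i,e_k)$. By \eqref{eq:dir}, the ratio $W_k/W_i$ is Cauchy with location $\tau_{ik}\cos\theta$ and scale $\tau_{ik}\sin\theta$. Let $Q_-\le Q_+$ be its quartiles in the first sample. Let $\hat\tau_{ik}$ be the length of the planar vector $\frac12(Q_++Q_-,\,Q_+-Q_-)$, and for $i<k$ let $\hat\theta(e_i,e_k)$ be its polar angle. Put $\hat\tau_{ii}=1$.

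\begin{lem}\label{lem:cauchy}
With probability at least $1-1/(2d)$, for all $i\ne k$,
\[
|\hat\theta(e_i,e_k)-\theta(e_i,e_k)|+|\hat\tau_{ik}/\tau_{ik}-1|\lesssim\eps\sin\theta(e_i,e_k).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:bern} to the empirical distribution function of a standard Cauchy sample at the four points $\pm1\pm C\eps$. With probability at least $1-4d^{-10}$, its quartiles lie within $C\eps$ of $\pm1$. The planar vector is then within $C\eps\tau_{ik}\sin\theta$ of $\tau_{ik}(\cos\theta,\sin\theta)$, which gives both bounds. Take a union bound over $i,k$.
\end{proof}

The two families can now be treated together. Define
\[
\psi(\theta)=\eps\theta^2\quad\text{(elliptical)},\qquad
\psi(\theta)=\eps(\theta+\eps^2)^{3/2}\quad\text{(transelliptical)}.
\]
In both cases $\psi$ is increasing and $\psi(\theta+\theta')\le2\psi(\theta)+2\psi(\theta')$. From now until the end of Section~\ref{sec:est} we work on the event of the relevant lemma. There is a universal $C_0\ge1$ such that, for all pairs in $\cA$,
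\begin{equation}\label{eq:pair}
|\cos\hat\theta-\cos\theta|\le C_0\psi(\theta),\qquad C_0^{-1}\psi(\theta)\le\psi(\hat\theta)\le C_0\psi(\theta).
\end{equation}
Indeed, $|\cos\hat\theta-\cos\theta|\le\max\{\theta,\hat\theta\}|\hat\theta-\theta|$. In the elliptical case $|\hat\theta-\theta|\lesssim\eps\theta$. In the transelliptical case $|\hat\theta-\theta|\le C\eps\sqrt{\theta+\eps^2}\le\theta/2+C'\eps^2$, so $\hat\theta+\eps^2$ and $\theta+\eps^2$ are comparable. The point of \eqref{eq:pair} is that correlations near $\pm1$ are estimated much more accurately than to within $\eps$.

\section{Estimation in (trans)elliptical graphs}\label{sec:est}

\subsection{Nodewise regression from angles}

As in \cite{MB}, we regress each variable on the others. The population residual of vertex $i$ has coefficient vector $w_i=s_i^2Ke_i$. Writing $x(k)$ for the $k$th coordinate of $x$, we have
\begin{equation}\label{eq:orth}
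w_i(i)=1,\qquad \ip{w_i}{x}=s_i^2\,x(i)\quad\text{for all }x .
\end{equation}
The identity $\sum_kK_{ik}R_{ik}=1$ gives a second expression for the imbalance:
\begin{equation}\label{eq:D}
D_i=\sum_{k\ne i}\big(|K_{ik}|+K_{ik}R_{ik}\big)\ \ge\ \sum_{k\ne i}|K_{ik}|\,(1-|R_{ik}|).
\end{equation}
So when $D_i$ is bounded, large entries of $K$ occur only between strongly correlated variables. These are the pairs for which \eqref{eq:pair} is most accurate.

First find any positive semidefinite $\tilde R$ with unit diagonal such that
\[
|u^T\tilde Rv-\cos\hat\theta(u,v)|\le C_0^2\,\psi(\hat\theta(u,v))\qquad\text{for all }u,v\in\cA .
\]
(If this or a later step is undefined, the estimator returns zero.) By \eqref{eq:pair}, $R$ is feasible, and every solution satisfies
\begin{equation}\label{eq:Rtilde}
|u^T(\tilde R-R)v|\le2C_0^3\,\psi(\theta(u,v)).
\end{equation}

Next fix $i$. Let $\cA_i=\cA\setminus\{\pm e_i\}$ and $\theta_u=\theta(e_i,u)$. For nonnegative weights $\beta=(\beta_u)_{u\in\cA_i}$ put
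\[
w(\beta)=e_i-\sum_u\beta_uu,\qquad|\beta|=\sum_u\beta_u,\qquad P(\beta)=\sum_u\beta_u\psi(\theta_u).
\]
Define $\hat P$ in the same way, with $\hat\theta(e_i,u)$ in place of $\theta_u$. Solve
\begin{equation}\label{eq:prog}
\hat s_i^2=\min_{t\in\{1,\dots,n\}}\ \min_{\beta\ge0,\ 1+|\beta|\le t}\ \Big\{w(\beta)^T\tilde R\,w(\beta)+16C_0^4\,t\,\hat P(\beta)\Big\}.
\end{equation}
For each $t$ this is a convex quadratic program. Let $\hat\beta$ be a minimizer and $\hat w_i=w(\hat\beta)$. Put $M_i=1+D_i$ and
\[
\eta_i=M_i^2\eps\quad\text{(elliptical)},\qquad\eta_i=M_i^2\eps/\sqrt{s_i}\quad\text{(transelliptical)}.
\]

\begin{prop}\label{prop:reg}
If $\eta_i\le1$ then
\[
s_i^2+\|\hat w_i-w_i\|^2+(1+|\hat\beta|)P(\hat\beta)\ \le\ \hat s_i^2\ \le\ (1+C\eta_i)\,s_i^2 .
\]
\end{prop}

\begin{proof}
The triangle inequality for angles gives $\psi(\theta(u,v))\le2\psi(\theta_u)+2\psi(\theta_v)$. Expanding the quadratic form and using \eqref{eq:Rtilde} and $\tilde R_{ii}=R_{ii}$, we get
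\begin{equation}\label{eq:quad}
|w(\beta)^T(\tilde R-R)w(\beta)|\le2C_0^3\{2P(\beta)+4|\beta|P(\beta)\}\le8C_0^3(1+|\beta|)P(\beta).
\end{equation}
Since $\hat P\ge P/C_0$, the objective in \eqref{eq:prog} is at least $\|w(\beta)\|^2+(1+|\beta|)P(\beta)$. By \eqref{eq:orth}, $\|w(\beta)\|^2=s_i^2+\|w(\beta)-w_i\|^2$. This proves the first inequality.

For the second, let $\beta^*$ put weight $s_i^2|K_{ik}|$ on $-\sign(K_{ik})e_k$, so that $w(\beta^*)=w_i$. The definition of $D_i$ and \eqref{eq:D} give
\[
|\beta^*|=1+s_i^2(D_i-1)\le M_i,\qquad\sum_u\beta_u^*(1-\cos\theta_u)=s_i^2D_i .
\]
Hence $\sum_u\beta^*_u\theta_u^2\lesssim M_is_i^2$. In the elliptical case this says that $P(\beta^*)\lesssim\eps M_is_i^2$. In the transelliptical case $\eta_i\le1$ implies $\eps^2\le s_i$, and H\"older's inequality gives
\[
P(\beta^*)\le\eps\,|\beta^*|^{1/4}\Big(\sum_u\beta_u^*(\theta_u+\eps^2)^2\Big)^{3/4}\lesssim\eps M_is_i^{3/2}.
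\]
Take $t=\lceil1+|\beta^*|\rceil\le M_i+2$. This is at most $n$ because $M_i^2\le1/\eps\le\sqrt n$. By \eqref{eq:quad} and $\hat P\le C_0P$, the objective at $(t,\beta^*)$ is at most $s_i^2+CM_iP(\beta^*)\le(1+C'\eta_i)s_i^2$.
\end{proof}

The relative error of $\hat w_i$ is of order $\sqrt{\eta_i}$. The bias correction for products of residuals used in \cite{Liu} removes this square root. Given an estimate $\hat c_{ij}$ of $c_{ij}=\ip{\hat w_i}{\hat w_j}/(s_is_j)$, let $\tilde\rho_{ij}$ be the point of $[-1,1]$ nearest to
\[
\hat c_{ij}-\frac{\hat s_i}{\hat s_j}\,\hat w_j(i)-\frac{\hat s_j}{\hat s_i}\,\hat w_i(j).
\]

\begin{lem}\label{lem:debias}
If $\eta_i,\eta_j\le1$ then $|\tilde\rho_{ij}-\rho_{ij}|\lesssim\eta_i+\eta_j+|\hat c_{ij}-c_{ij}|$.
\end{lem}

\begin{proof}
By \eqref{eq:orth} and $\ip{w_i}{w_j}=-s_is_j\rho_{ij}$,
\[
c_{ij}-\frac{s_i}{s_j}\hat w_j(i)-\frac{s_j}{s_i}\hat w_i(j)-\rho_{ij}
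=\frac{\ip{\hat w_i-w_i}{\hat w_j-w_j}}{s_is_j}.
\]
By Proposition~\ref{prop:reg} the right side is $O(\sqrt{\eta_i\eta_j})$. Moreover,
$|(s_i/s_j)\hat w_j(i)|=|\ip{w_i}{\hat w_j}|/(s_is_j)\le\|\hat w_j\|/s_j\lesssim1$.
So replacing $s_i/s_j$ by $\hat s_i/\hat s_j$ changes this term by $O(\eta_i+\eta_j)$. The other term is symmetric.
\end{proof}

Note that $r(\eps,s)\ge\min\{1,\eps/\sqrt s\}$. Our estimates lie in $[-1,1]$, so both bounds in Theorem~\ref{th:upper} hold trivially when $\eta_i+\eta_j>c$. We therefore assume $\eta_i+\eta_j\le c$ in the next two subsections.

\subsection{Elliptical distributions}

For each difference $W$ in the second sample compute the residuals $\sum_k\hat w_i(k)W_k/\hat\tau_{ik}$. Let $\hat p_{ij}$ be the fraction of differences for which residuals $i$ and $j$ have opposite signs. Set $\hat c_{ij}=\cos(\pi\hat p_{ij})$ and $\hat\rho_{ij}=\tilde\rho_{ij}$.

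\begin{proof}[Proof of Theorem~\ref{th:upper}(i)]
Residual $i$ equals $\sigma_i\sum_k\bar w_i(k)W_k/\sigma_k$, where $\bar w_i(k)=\hat w_i(k)\tau_{ik}/\hat\tau_{ik}$. Condition on the first sample. By \eqref{eq:shep}, \eqref{eq:dir} and \eqref{eq:bern}, with probability at least $1-1/(2d)$,
\[
|\hat c_{ij}-\cos\theta(\bar w_i,\bar w_j)|\lesssim\eps\qquad\text{for all }i\neq j .
\]
Lemma~\ref{lem:cauchy}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:reg} give
\[
\|\bar w_i-\hat w_i\|\lesssim\eps\sum_u\hat\beta_u\theta_u\le\big(\eps|\hat\beta|P(\hat\beta)\big)^{1/2}\lesssim\sqrt{\eps\eta_i}\,s_i\le\eta_is_i .
\]
Also $\|\hat w_i\|=(1+O(\eta_i))s_i$. Hence $\cos\theta(\bar w_i,\bar w_j)=c_{ij}+O(\eta_i+\eta_j)$, and Lemma~\ref{lem:debias} completes the proof.
\end{proof}

\subsection{Rank correlations}

With unknown margins the residuals cannot be computed. We use instead the matrix $\hat R_{ik}=\cos\hat\theta(e_i,e_k)$, which is the usual sine transform of Kendall's tau. Set
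\[
\hat c_{ij}=\frac{\hat w_i^T\hat R\,\hat w_j}{\hat s_i\hat s_j},\qquad
\hat\rho_{ij}=\begin{cases}\tilde\rho_{ij}&\text{if }\eps^2\hat g_{ij}^{\,5}<(\hat s_i\hat s_j)^3,\\0&\text{otherwise,}\end{cases}
\]
where $\hat g_{ij}=\arccos|\hat R_{ij}|$. An entrywise bound on $H=\hat R-R$ is not enough to analyse $\hat c_{ij}$. We need the cancellation between the errors at nearby pairs.

\begin{lem}\label{lem:incr}
On the event of Lemma~\ref{lem:kendall}, in the notation \eqref{eq:abgh},
\begin{gather*}
|u^THv|\lesssim\eps,\qquad|(u-u')^THv|\lesssim\eps\sqrt a,\\
|(u-u')^TH(v-v')|\lesssim\eps\sqrt{abh}+\eps^2h .
\end{gather*}
\end{lem}

\begin{proof}
As before, assume $g=\theta(u,v)$. We have $u^THv=F(\theta(u,v),x(u,v))$, where $F(\theta,x)=\cos(\theta+x)-\cos\theta$. This gives the first bound.

Place the four pairs in $\{u,u'\}\times\{v,v'\}$ at the corners of $[0,1]^2$, and extend $\theta$ and $x$ to the square by bilinear interpolation. By the triangle inequality, \eqref{eq:shep} and Lemma~\ref{lem:strips},
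\[
0\le\theta\le h,\qquad|\partial_1\theta|\le a,\qquad|\partial_2\theta|\le b,\qquad|\partial_1\partial_2\theta|\lesssim ab/h .
\]
By Lemma~\ref{lem:kendall},
\[
|x|\lesssim\eps\sqrt h,\quad|\partial_1x|\lesssim\eps\sqrt a,\quad|\partial_2x|\lesssim\eps\sqrt b,\quad|\partial_1\partial_2x|\lesssim\eps\sqrt{ab/h}+\eps^2 .
\]
Since $\eps^2\le h$, the derivatives of $F$ satisfy
\[
|F_x|\le|\theta+x|\lesssim h,\qquad|F_\theta|,|F_{\theta\theta}|\le|x|,\qquad|F_{\theta x}|,|F_{xx}|\le1 .
\]
As $h\lesssim1$, the chain rule gives $|\partial_1F|\lesssim\eps\sqrt a$, which proves the second bound. It also gives
\[
|\partial_1\partial_2F|\lesssim h\Big(\eps\sqrt{\tfrac{ab}h}+\eps^2\Big)+\eps\sqrt h\Big(\tfrac{ab}h+ab\Big)+\eps\big(a\sqrt b+b\sqrt a\big)+\eps^2\sqrt{ab}.
\]
Because $a,b\le h\lesssim1$, every term is $O(\eps\sqrt{abh}+\eps^2h)$. Integrating over the square proves the third bound.
\end{proof}

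\begin{proof}[Proof of Theorem~\ref{th:upper}(ii)]
We first control the fitted weights at vertex $i$. Let $m_p=\sum_u\hat\beta_u(\theta_u+\eps^2)^p$ and write
\begin{equation}\label{eq:decomp}
\hat w_i=(1-m_0)\,e_i+\sum_u\hat\beta_u(e_i-u).
\end{equation}
Proposition~\ref{prop:reg} gives $(1+m_0)m_{3/2}\lesssim M_i^2s_i^{3/2}$ and $\|\hat w_i\|\lesssim s_i$. Taking the inner product of \eqref{eq:decomp} with $e_i$ shows that
\[
1-m_0=\ip{\hat w_i}{e_i}-T,\qquad T=\sum_u\hat\beta_u(1-\cos\theta_u)\lesssim\min\{m_0,m_{3/2}\}.
\]
Thus $T\lesssim M_i^2s_i$, and so $|1-m_0|\lesssim M_i^2s_i$ and $m_0\lesssim M_i^2$. H\"older's inequality gives $m_p\le m_0^{1-2p/3}m_{3/2}^{2p/3}$. Altogether,
\begin{equation}\label{eq:mom}
|1-m_0|\lesssim M_i^2s_i,\qquad m_p\lesssim M_i^2s_i^{\,p}\quad\text{for }p\in\{0,\tfrac12,1\}.
\end{equation}
The same holds at vertex $j$.

Let $M=M_i^2M_j^2$, $s=\min\{s_i,s_j\}$ and $g=\arccos|R_{ij}|$. Insert \eqref{eq:decomp} on both sides of $H$ and bound each term by Lemma~\ref{lem:incr}. Using $\sqrt{abh}\le\sqrt{abg}+a\sqrt b+b\sqrt a$ and \eqref{eq:mom}, we obtain
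\[
|\hat w_i^TH\hat w_j|\lesssim M\Big\{\eps s_is_j+\eps s_i\sqrt{s_j}+\eps s_j\sqrt{s_i}+\eps\sqrt{gs_is_j}+\eps^2(g+s_i+s_j)\Big\}.
\]
Put $y=\eps\sqrt{g/(s_is_j)}$. Dividing by $s_is_j$ and using $\eps^2\le s$ and Proposition~\ref{prop:reg}, we find that $|\hat c_{ij}-c_{ij}|\lesssim M(\eps/\sqrt s+y+y^2)$. Now apply Lemma~\ref{lem:debias}. The term $y^2$ can be dropped, because the error never exceeds two. Therefore
\begin{equation}\label{eq:noise}
|\tilde\rho_{ij}-\rho_{ij}|\lesssim M(\eps/\sqrt s+y).
\end{equation}

The noise $y$ increases with $g$, but the possible signal decreases with $g$. Indeed, with $z=s_is_j/g^2$, inequality \eqref{eq:D} gives
\begin{equation}\label{eq:signal}
|\rho_{ij}|=s_is_j|K_{ij}|\le\frac{D_is_is_j}{1-\cos g}\lesssim Mz .
\end{equation}
The definition of $\hat\rho_{ij}$ chooses between \eqref{eq:noise} and \eqref{eq:signal}. To see this, note that $g\ge(1-R_{ij}^2)^{1/2}\ge s$, since a residual variance decreases when regressors are added. As $\eps/\sqrt s\le c$, Lemma~\ref{lem:kendall} gives $|\hat g_{ij}-g|\le g/2$. Hence $\eps^2\hat g_{ij}^5/(\hat s_i\hat s_j)^3$ is within a constant factor of $\eps^2g^5/(s_is_j)^3=(y/z)^2$. It follows that
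\[
|\hat\rho_{ij}-\rho_{ij}|\lesssim M\big(\eps/\sqrt s+\min\{y,z\}\big).
\]
Finally, $\eps/\sqrt s\le r(\eps,s)$, $y\lesssim\eps/s$, and
\[
\min\{y,z\}\le y^{4/5}z^{1/5}=\Big(\frac{\eps^4}{s_is_j}\Big)^{1/5}\le\Big(\frac{\eps^2}s\Big)^{2/5}\le1.\qedhere
\]
\end{proof}

\section{Positive dependence and optimality}\label{sec:pos}

\subsection{Positive (trans)elliptical distributions}

So far positivity has not been used. Its role is to control the imbalance. The first bound below is an analogue of Foster's identity for electrical networks, and is closely related to the bound on $\sum_{i,k}|K_{ik}|$ in \cite{SGJ}.

\begin{prop}\label{prop:D}
If $K$ is an M-matrix then $\sum_iD_i<d$, and $D_i\le\deg(i)/2$ for every $i$.
\end{prop}

\begin{proof}
Here $D_i=1-(K\one)_i$, so $\sum_iD_i=d-\one^TK\one<d$. Let $A=\{i,k\}$ and let $B$ be its complement. The inverse of an M-matrix is entrywise nonnegative, so
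$R_{AA}^{-1}=K_{AA}-K_{AB}K_{BB}^{-1}K_{BA}\le K_{AA}$ entrywise. The off-diagonal entry gives $|K_{ik}|\le R_{ik}/(1-R_{ik}^2)$. Each nonzero term of the first sum in \eqref{eq:D} is therefore at most $R_{ik}/(1+R_{ik})\le1/2$.
\end{proof}

\begin{cor}\label{cor:pos}
Suppose that the distribution is positive. With probability at least $1-1/d$ the following statements hold.
\begin{enumerate}
\item[(i)] For every $t\ge1$ the set $\{i:D_i\le t\}$ has more than $(1-1/t)d$ elements. For $i,j$ in this set, $|\hat\rho_{ij}-\rho_{ij}|$ is at most $Ct^2\eps$ in the elliptical case and $Ct^4r(\eps,\min\{s_i,s_j\})$ in the transelliptical case.
\item[(ii)] Suppose that all degrees are at most $q$, all nonzero $\rho_{ij}$ are at least $\kappa$, and all $s_i\ge s$. If $n$ exceeds the corresponding expression in \eqref{eq:sizes} times a constant depending only on $q$, then $\{ij:\hat\rho_{ij}>\kappa/2\}$ is the true edge set.
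\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{th:upper} with Proposition~\ref{prop:D}, using Markov's inequality for (i). For (ii), note that $r(\eps,s)\le\delta$ as soon as $\eps^2\le\max\{\delta^2s^2,\delta^{5/2}s\}$. Take $\delta$ to be $\kappa$ divided by a large constant depending on $q$.
\end{proof}

For an average loss no vertex needs to be excluded. Let $\hat K$ minimize $\tr(K'\tilde R)-\log\det K'$ over M-matrices $K'$. This is the estimator applied in \cite{RZ}, with $\tilde R$ in place of the sample covariance. It exists whenever all off-diagonal entries of $\tilde R$ are less than one \cite{SH}. We follow the argument of \cite{SGJ}, but with relative errors, as Pavez \cite{Pav} does for Laplacians.

\begin{prop}\label{prop:stein}
Let $\eps\le c$. For every positive elliptical distribution, with probability at least $1-1/d$,
\[
\frac1{2d}\big\{\tr(\hat KR)+\tr(K\hat K^{-1})\big\}-1\ \le\ C\eps .
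\]
\end{prop}

\begin{proof}
By \eqref{eq:Rtilde}, $|\tilde R_{ik}-R_{ik}|\lesssim\eps\min\{1-R_{ik},1-\tilde R_{ik}\}$ and $\tilde R_{ik}<1$ for $i\neq k$. Optimality over a cone gives $\tr(\hat K\tilde R)=d$ and $\tr(K\hat K^{-1})\le\tr(K\tilde R)$. So $2d$ times the left side is at most
\begin{align*}
\tr\hat K(R-\tilde R)+\tr K(\tilde R-R)
&\lesssim\eps\sum_{i\ne k}\big\{|\hat K_{ik}|(1-\tilde R_{ik})+|K_{ik}|(1-R_{ik})\big\}\\
&=\eps\,(2d-\one^T\hat K\one-\one^TK\one)\le2d\eps.\qedhere
\end{align*}
\end{proof}

\subsection{Impossibility results}

We first show that a transelliptical sample may contain hardly more information than the signs of a Gaussian sample. The statement covers all estimators, including those that are not based on ranks.

\begin{lem}\label{lem:signs}
Given $n$ and $d$, there exist a generator, a prior on the transformations $(f_1,\dots,f_d)$ and a Markov kernel, none depending on $R$, with the following property. For every $R$, the law of $Y^1,\dots,Y^n$, averaged over the prior, is within $1/4$ in total variation of the kernel applied to $(\sign Z_i^l)_{i,l}$, where $Z^1,\dots,Z^n$ are independent $N(0,R)$ vectors.
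\end{lem}

\begin{proof}
Choose $B$ such that all $nd$ values $\log|Z_i^l|$ lie in $[-B,B]$ with probability at least $11/12$. A union bound shows that $B$ can be chosen independently of $R$. Let $J_1,\dots,J_n$ be independent and uniform on $\{1,\dots,6n^2\}$. They are distinct with probability at least $11/12$. Put $X^l=e^{3BJ_l}Z^l$, a scale mixture of normals.

Let $\Lambda=12ndB$, and let $\zeta_{ik}$ be independent and uniform on $[0,\Lambda]$. For $1\le k\le6n^2$ define
\[
f_i^{-1}(x)=x\exp(k\Lambda+\zeta_{ik})\qquad\text{when }\ \big|\log|x|-3Bk\big|\le B .
\]
These ranges are disjoint and $k\Lambda+\zeta_{ik}$ is nondecreasing in $k$. So $f_i^{-1}$ extends to an odd increasing homeomorphism of $\R$. Let $Y_i^l=f_i^{-1}(X_i^l)$. On the two events above,
\[
\sign Y_i^l=\sign Z_i^l,\qquad\log|Y_i^l|=(3B+\Lambda)J_l+\log|Z_i^l|+\zeta_{iJ_l},
\]
and the $nd$ variables $\zeta_{iJ_l}$ are independent and uniform given $(Z^l,J_l)_l$. Deleting the terms $\log|Z_i^l|$ therefore changes the conditional law by at most $ndB/\Lambda=1/12$ in total variation. The required kernel keeps the signs and draws $\log|Y_i^l|$ as $(3B+\Lambda)J_l$ plus independent uniform variables on $[0,\Lambda]$.
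\end{proof}

The hard instance consists of two tight pairs of variables. The signs reveal how the pairs are connected only when both pairs are near zero at the same time.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix $0<\delta\le1/20$. Put $L=s^{-2}\ge4$ and $t=2L\delta/(1-\delta^2)$. For $\gamma\in\{0,\delta\}$ let
\[
v_0=1,\qquad v_1=\frac1{1+t},\qquad v_2=\frac{1+\gamma}L,\qquad v_3=\frac{1-\gamma}L,
\]
and let
\[
\chi_0=(1,1,1,1),\quad\chi_1=(1,1,-1,-1),\quad\chi_2=(1,-1,1,-1),\quad\chi_3=(1,-1,-1,1).
\]
Consider the block $\sum_k\sqrt{v_k}\,G_k\chi_k$, with independent standard normal $G_k$. Each coordinate has variance $v=\sum_kv_k\le5/2$, which does not depend on $\gamma$. The inverse correlation matrix is $(v/16)\sum_kv_k^{-1}\chi_k\chi_k^T$. With $\ell=2L/(1-\gamma^2)$, its first row is
\[
\frac v{16}\,\big(2+t+\ell,\ \ 2+t-\ell,\ \ -t-\ell\gamma,\ \ -t+\ell\gamma\big),
\]
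and the other rows are permutations of it. We have $2+t+\ell\le3L$ and $\ell-2-t\ge L$. Also $\ell\gamma=t$ when $\gamma=\delta$. Thus both blocks have M-matrix precision with diagonal at most $L$, and all their nonzero partial correlations are at least $t/(3L)\ge2\delta/3$. The edge $14$ is present for $\gamma=0$ and absent for $\gamma=\delta$.

Take $N=\lfloor d/4\rfloor$ independent Gaussian blocks, and let any leftover coordinates be independent. Let $R^{(0)}$ be the correlation matrix with $\gamma=0$ in every block, and let $R^{(k)}$ have $\gamma=\delta$ in block $k$ only. All these matrices lie in $\cP(s)$. The index $k$ is determined by the graph, and also by any estimate with entrywise error less than $\delta/3$.

Suppose that one observation under $R^{(k)}$ has Kullback--Leibler divergence at most $I$ from one under $R^{(0)}$. By Fano's inequality, any estimate of a uniformly chosen $k$ errs with probability at least $1-(nI+\log2)/\log N$. This is at least $3/4$ if $I\le c\eps^2$ and $d\ge d_0$. It remains to bound $I$, for which one block suffices.

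Write the block as $(U+\lambda A,\,U-\lambda A,\,V+\lambda B,\,V-\lambda B)$. Here $U=G_0+\sqrt{v_1}G_1$, $V=G_0-\sqrt{v_1}G_1$ and $\lambda^2=2s^2$. The variables $A,B$ are standard normal with correlation $\gamma$, and are independent of $(U,V)$. For Gaussian observations we therefore have
\begin{equation}\label{eq:Igauss}
I=-\tfrac12\log(1-\delta^2)\le\delta^2 .
\end{equation}
Taking $\delta=c\min\{1,\eps\}$ proves the Gaussian statement.

Now suppose that only the signs are observed. Revealing $U$ and $V$ as well can only increase the divergence. Given $(U,V)$, put $x=|U|/\lambda$ and $x'=|V|/\lambda$. The signs are almost surely functions of $A_x=A\,1_{\{|A|>x\}}$ and $B_{x'}=B\,1_{\{|B|>x'\}}$.

Let $h_m$ be the orthonormal Hermite polynomials. We use two standard facts \cite{Jan}. The likelihood ratio of $(A,B)$ for $\gamma=\delta$ against $\gamma=0$ is $1+\sum_{m\ge1}\delta^mh_m(A)h_m(B)$, and $\|h_m\|_{L^4}^2\le3^m$. For $m\geq1$ and $x\ge1$, the equality $\E h_m(A)=0$ and the Cauchy--Schwarz inequality give
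\begin{align*}
\E\big\{\E(h_m(A)\mid A_x)^2\big\}
&=\E(h_m^2;|A|>x)+\frac{\{\E(h_m;|A|>x)\}^2}{\PP(|A|\le x)}\\
&\le2\,\E(h_m^2;|A|>x)\le2\cdot3^m\,\PP(|A|>x)^{1/2}\le2\cdot3^me^{-x^2/4}.
\end{align*}
The final bound also holds for $x<1$, since the left side is at most one. Under $\gamma=0$ the variables $A$ and $B$ are independent. By the triangle inequality in $L^2$, the conditional $\chi^2$ divergence for $(A_x,B_{x'})$ is at most
\[
\Big(\sum_{m\ge1}2(3\delta)^me^{-(x^2+x'^2)/8}\Big)^2\le144\,\delta^2e^{-(x^2+x'^2)/4}.
\]
Now $(x^2+x'^2)/4=(G_0^2+v_1G_1^2)/(2\lambda^2)$. The Kullback--Leibler divergence is at most the $\chi^2$ divergence, so averaging over $(U,V)$ gives
\begin{equation}\label{eq:Isign}
I\le144\,\delta^2\frac{\lambda^2}{\sqrt{v_1}}=288\,\delta^2s^2\sqrt{1+t}\lesssim\delta^2s\,(s+\sqrt\delta).
\end{equation}
This is at most $c\eps^2$ when $\delta$ is a small constant times $r(\eps,s)$. By Lemma~\ref{lem:signs}, every estimate of $k$ from transelliptical data then errs with probability at least $1/2$, on average over $k$ and the prior. Hence it does so for some fixed $k$ and some fixed transformations.
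\end{proof}

\begin{cor}
Let $d\ge d_0$, $s\le1/2$, $\kappa\le1/30$ and $q\ge3$. If $n$ is at most $c$ times the corresponding expression in \eqref{eq:sizes}, then every graph estimator fails with probability at least $1/2$ for some distribution satisfying the assumptions of Corollary~\ref{cor:pos}(ii).
\end{cor}

\begin{proof}
Take $\delta=3\kappa/2$ in the preceding proof and use \eqref{eq:Igauss} or \eqref{eq:Isign}.
\end{proof}

Finally, the exceptional vertices in Corollary~\ref{cor:pos}(i) cannot be removed. A vertex with many weak neighbours can distort a strong edge without being detected.

\begin{prop}\label{prop:hub}
If $d\ge Cn^2$ then for every estimator there is a positive Gaussian distribution under which $\PP(|\hat\rho_{12}-\rho_{12}|\ge1/20)\ge1/3$.
\end{prop}

\begin{proof}
Under the null hypothesis, $Z_1,Z_2$ are standard normal with correlation $1/2$ and the other coordinates are independent standard normal. Thus $\rho_{12}=1/2$. Under the alternative, draw a uniform $n$-element subset $A$ of $\{3,\dots,d\}$ once, and add $Z_1/\sqrt n$ to each coordinate in $A$. The precision matrix remains an M-matrix, and its entries at $11$, $12$, $22$ are $7/3$, $-2/3$, $4/3$. Hence $\rho_{12}=1/\sqrt7<2/5$.

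Condition on the first two coordinates of the sample, and put $x=n^{-1}\sum_l(Z_1^l)^2$. Let $A'$ be an independent copy of $A$. The second moment of the likelihood ratio is
\[
\E e^{x|A\cap A'|}\le\exp\{n^2(e^x-1)/(d-2)\},
\]
by comparison with sampling with replacement \cite[Theorem~4]{Hoe}. Since $\PP(x>10)\le1/10$, the two hypotheses are within $1/3$ in total variation when $C$ is large. Every test therefore has an error probability of at least $1/3$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $R_{ik}=\phi^{|i-k|}$ with $1/2\le\phi<1$. The graph is a path, its edges have strength at least $2/5$, and $s_i^2$ is of order $1-\phi$. Suppose that the order of the variables is unknown. By Corollary~\ref{cor:pos}, order $\log d$ elliptical observations recover the path, uniformly in $\phi$ and even for Cauchy data. For transelliptical data, order $(1-\phi)^{-1/2}\log d$ observations suffice. The CLIME bound quoted in the introduction requires order $(1-\phi)^{-2}\log d$.
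\end{ex}

\begin{ex}
Suppose that the distribution is positive and that $R$ is invariant under a transitive group of permutations, as for a stationary field on a torus. Then all $D_i$ are equal, so they are all less than one. The rates $\eps$ and $r(\eps,s)$ hold for every pair, although the graph may be complete and the condition number is unrestricted.
\end{ex}

\begin{ex}
One might instead maximize a multivariate $t$ likelihood with $\nu$ degrees of freedom over M-matrices. This fails in high dimensions, even when the centre is known to be zero. Let $x$ be the first observation, and let $K_0$ be the sum of $(e_i/x_i-e_k/x_k)(e_i/x_i-e_k/x_k)^T$ over pairs with $x_ix_k>0$. Then $K_0x=0$, the rank of $K_0$ is at least $d-2$, and $I_d+tK_0$ is an M-matrix for $t>0$. As $t\to\infty$, twice the log-likelihood of this matrix is at least
\[
\{n(d-2)-(n-1)(d+\nu)\}\log t-O(1).
\]
So the likelihood is unbounded whenever $n<(d+\nu)/(\nu+2)$. The estimator in Proposition~\ref{prop:stein} is consistent as soon as $\log d=o(n)$.
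\end{ex}

\section{Discussion}

Rossell and Zwiernik \cite{RZ} showed that total positivity is too strong a constraint for learning elliptical graphs, and proposed nonnegative partial correlations in its place. The results above show that this weaker constraint is enough. At most vertices it replaces sparsity, moment and eigenvalue assumptions at once. They also show that passing from elliptical to transelliptical models is not free under strong dependence, and they determine the cost.

Some limitations remain. The rates are sharp in $n$, $d$ and $s$ for bounded imbalance, but we have not optimized the powers of $1+D_i$. For sparse Gaussian graphs, \cite{KKMM} has a better dependence on the degree. The constants in the estimators come from the proofs and would need calibration in practice. Finally, the transelliptical lower bound is a worst case over generators, and it uses a highly dispersed scale mixture that depends on $n$ and $d$. It does not exclude faster rates for a fixed smooth copula.

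\end{document}
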